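\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=650pt,textwidth=16.5cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Ent}{\mathcal{H}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}

\begin{document}

\title[Degenerate diffusions interacting through their ranks]{Process level large deviations for degenerate diffusions interacting through their ranks, with an application to systemic risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

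\begin{abstract}
We prove a process level large deviation principle for diffusions whose drift and diffusion coefficients are functions of their ranks. No continuity of the coefficients is required, the diffusion coefficient may vanish to any order at the extreme ranks, and the initial law is any law with a first moment. For the path of empirical marginals we prove the principle with no nondegeneracy condition at all, which covers the porous medium equation and equations with shocks. The earlier theorem for these systems, due to Dembo, Shkolnikov, Varadhan and Zeitouni, treats the marginals only and needs smooth, uniformly elliptic data. As an application we find the exponential rate of a systemic event in an interbank model whose limit is a squared radial Ornstein-Uhlenbeck process of arbitrary positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns systems of diffusions on $\rr$ that interact through their ranks:
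\begin{equation}\label{SDE}
\mathrm{d}X_i(t)=b^n(U_i(t))\dd t+\sigma^n(U_i(t))\dd W_i(t),\qquad U_i(t)=\frac1n\,\#\{j:\,X_j(t)\le X_i(t)\},
\end{equation}
for $i=1,\ldots,n$. The $W_i$ are independent standard Brownian motions, and the functions $b^n:(0,1]\to\rr$ and $\sigma^n:(0,1]\to(0,\infty)$ are constant on each cell $(\frac{k-1}n,\frac kn]$. The system has a weak solution, unique in law \cite{BP}, and ties occur on a Lebesgue null set of times. We seek the large deviations of the empirical measure of the paths, $\rho^n=\frac1n\sum_i\delta_{X_i}$, when the limit $\sigma$ of $\sigma^n$ is degenerate and irregular. The basic example is $\sigma(r)=c\,r^\alpha$ with $\alpha>0$. It is the rank-based counterpart of the Bessel-like coefficients of Ichiba and Shkolnikov \cite{IS}, and for $b=0$ it leads to the porous medium equation with exponent $1+2\alpha$.

\medskip

Fix $T>0$. For a Banach space $E$, let $\tilde M_1(E)$ be the space of probability measures on $E$ with a first moment, equipped with the $1$-Wasserstein distance $d_1$. Put $\X=\tilde M_1(C([0,T],\rr))$ and $\Y=C([0,T],\tilde M_1(\rr))$, and let $\pi:\X\to\Y$ send $\gamma$ to its path of marginals $\gamma(t)$. We write $R_\mu(t,\cdot)$ and $Q_\mu(t,\cdot)$ for the distribution and quantile functions of $\mu(t)$, and $\Ent$ for relative entropy. The norms of $L^2(0,1)$ and $L^2([0,T]\times(0,1))$ are denoted by $\|\cdot\|$, and that of $L^2(\mathrm{d}t\otimes\gamma)$ by $\|\cdot\|_\gamma$.

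\begin{asmp}\label{A1}
We have $b^n\to b$ in $L^1(0,1)$ and $\sigma^n\to\sigma$ in $L^2(0,1)$. The measures $\rho^n(0)$ are deterministic and tend to $\lambda$ in $\tilde M_1(\rr)$.
\end{asmp}

\begin{asmp}\label{A2}
The Borel functions $b$, $\sigma$ and $1/\sigma$ are bounded on compact subsets of the open interval $(0,1)$.
\end{asmp}

Suppose that $\sigma>0$ a.e. We call $\gamma\in\X$ \emph{admissible} if $\gamma(0)=\lambda$, if $\gamma(t)$ has no atoms for a.e.\ $t$, and if under $\gamma$ the coordinate process solves
\begin{equation}\label{limit}
\mathrm{d}X(t)=\big(b(U(t))+\sigma(U(t))\,u(t)\big)\dd t+\sigma(U(t))\dd W(t),\qquad U(t)=R_\gamma(t,X(t)).
\end{equation}
Here $W$ is a Brownian motion and $u$ is progressively measurable, both for the augmented coordinate filtration $(\F_t)$, and $\|u\|_\gamma<\infty$. The \emph{control} $u$ is determined by $\gamma$. Set $J(\gamma)=\frac12\|u\|_\gamma^2$ for admissible $\gamma$ and $J(\gamma)=\infty$ otherwise.

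\begin{thm}[Process level large deviation principle]\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, the sequence $\rho^n$ satisfies the large deviation principle on $\X$ with scale $n$ and good rate function $J$.
\end{thm}

For the marginals, Assumption \ref{A2} can be dropped. Given $h\in L^2([0,T]\times(0,1))$, consider
\begin{equation}\label{PDE}
\partial_tR=\tfrac12\,\partial_x\big(\sigma(R)^2\,\partial_xR\big)-\big(b(R)+\sigma(R)\,h(t,R)\big)\,\partial_xR .
\end{equation}
A \emph{solution} is a path $\mu\in\Y$, starting at $\lambda$ and without atoms for a.e.\ $t$, such that $R=R_\mu$ satisfies \eqref{PDE} in the sense of distributions.

\begin{thm}[Arbitrary degeneracy]\label{T2}
Let Assumption \ref{A1} hold. If $\sigma>0$ a.e., then \eqref{PDE} has exactly one solution $S(h)$. For general $\sigma\ge0$, the solutions corresponding to $\sigma+\epsilon$ converge in $\Y$ as $\epsilon\downarrow0$, and we denote their limit by $S(h)$. In both cases $\pi(\rho^n)$ satisfies the large deviation principle on $\Y$ with scale $n$ and good rate function
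\[
I(\mu)=\inf\big\{\tfrac12\|h\|^2:\ S(h)=\mu\big\}.
\]
\end{thm}

When $\sigma>0$ a.e.\ and $I(\mu)<\infty$, solving \eqref{PDE} for $h$ gives
\begin{equation}\label{explicit}
I(\mu)=\frac12\int_0^T\!\!\int_\rr\frac{\big(\partial_tR-\frac12\partial_x(\sigma(R)^2\partial_xR)+b(R)\,\partial_xR\big)^2}{\sigma(R)^2\,\partial_xR}\dd x\dd t .
\end{equation}
The two corollaries below hold under Assumptions \ref{A1} and \ref{A2}.

\begin{cor}[Entropy form of the rate function]\label{C3}
If $\mu=S(h)$, there is exactly one admissible law $\gamma^\mu$ with control $h(t,U(t))$. It has marginals $\mu$, and $J(\gamma)=I(\mu)+\Ent(\gamma\,|\,\gamma^\mu)$ for all $\gamma\in\X$ with $\pi(\gamma)=\mu$.
\end{cor}

\begin{cor}[Law of large numbers and propagation of chaos]\label{C4}
There is exactly one admissible law $\gamma^*$ with control $0$, and $\pp(d_1(\rho^n,\gamma^*)>\epsilon)$ decays exponentially in $n$ for each $\epsilon>0$. If the labels are assigned uniformly at random, the law of $(X_1,\ldots,X_k)$ tends to $(\gamma^*)^{\otimes k}$ for every $k$.
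\end{cor}

The aim of \cite{IS} was a process level large deviation principle under explicit conditions that allow a degenerate and non-Lipschitz diffusion coefficient. There the particles interact through the drift only, as in the classical paper \cite{DG} and in the later works \cite{La}, \cite{HHMT} on irregular drifts. Once the interaction enters the diffusion coefficient, the law of the system is singular with respect to the natural product measures, and Sanov's theorem cannot be transferred by a change of measure. The general theorem of \cite{BDF} (see also \cite{Fi}) needs coefficients that are continuous in the measure, which excludes ranks. It also assumes uniqueness for the controlled limit equation. For degenerate H\"older noise that depends on the law, uniqueness can fail even without a control \cite{BNP}.

The closest earlier result is that of Dembo, Shkolnikov, Varadhan and Zeitouni \cite{DSVZ}. They prove the large deviation principle for $\pi(\rho^n)$, with the rate function \eqref{explicit}, when $\sigma$ is bounded away from zero and $b$, $\sigma$ and the density of $\lambda$ are sufficiently smooth. Their proof rests on a regularity theory for the tilted equation. Theorem \ref{T2} removes the ellipticity and all the smoothness. To our knowledge, Theorem \ref{T1} is new even for smooth, positive, nonconstant $\sigma$. Laws of large numbers for \eqref{SDE} with continuous coefficients are in \cite{Jo}, \cite{Sh} and \cite{JR}. Process level principles with a rate function of the form in Corollary \ref{C3} are known for the exclusion process \cite{QRV} and for locally interacting Brownian motions \cite{Se}. We leave open the process level principle when $\sigma$ degenerates inside $(0,1)$.

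\medskip

The upper bounds follow from the weak convergence method of \cite{BDF}, so the difficulty is in the lower bounds. For the marginals, we let the control depend on the rank rather than on the position. The reordered particles form a normally reflected diffusion and therefore contract, as was observed and used in \cite{Jo} and \cite{JR}. We apply this to independent copies of arbitrary solutions of \eqref{limit}, and obtain stability without any regularity theory. At the process level the control depends on the whole past and the contraction is lost. We use it instead to build a feedback that holds the marginals in place, and we show that the feedback costs almost nothing. The remaining ingredients are a uniqueness theorem for a tagged particle that may reach the degenerate ranks, and a way to truncate a control without changing the marginals.

\medskip

The process level matters for systemic risk, since the fraction of banks that have been in distress by time $T$ is not a function of the marginals. We study this fraction in a rank-based version of the interbank model of \cite{IS}. The two models differ for finite $n$ and have the same limit in equilibrium.

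\medskip

Section 2.1 treats controlled systems and the upper bound, and section 2.2 proves Theorem \ref{T2}. Section 2.3 contains the uniqueness theorem and derives the corollaries, granting Theorem \ref{T1}. The proof of that theorem is completed in section 2.4. Section 3 gives the application.

\section{Large deviation principle}

Assumption \ref{A1} is always in force. We write $\Ex_t(v\cdot W)$ for $\exp(\int_0^tv\dd W-\frac12\int_0^tv^2\dd s)$ on $\{\int_0^tv^2\dd s<\infty\}$, and set it to $0$ elsewhere. Its expectation is at most $1$. Under an admissible law, $U(t)$ is uniform on $(0,1)$ and $X(t)=Q_\gamma(t,U(t))$ for a.e.\ $t$, so conditioning on $U(t)$ is the same as conditioning on $X(t)$. The full drift in \eqref{limit} is denoted by $A=b(U)+\sigma(U)u$.

\subsection{Controlled systems and the upper bound}

In this subsection $\sigma>0$ a.e. The first lemma is the reason why measurable coefficients suffice.

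\begin{lemma}\label{conv}
Let $X^k\to X$ a.s.\ in $C([0,T],\rr)$, where the law of $X(t)$ has no atoms for a.e.\ $t$. Let $U^k(t)$ and $U(t)$ be obtained by applying to $X^k(t)$ and $X(t)$ their own distribution functions. Let $g^k\to g$ in $L^p([0,T]\times(0,1))$ with $1\le p<\infty$. Suppose that, for a.e.\ $t$, either each $U^k(t)$ is uniform on $(0,1)$, or $U^k(t)$ is uniform on $\{1/n_k,\ldots,1\}$, where $n_k\to\infty$ and $g^k(t,\cdot)$ is constant on the corresponding cells. Then $g^k(t,U^k(t))\to g(t,U(t))$ in $L^p(\mathrm{d}t\otimes\pp)$.
\end{lemma}

\begin{proof}
For a.e.\ $t$ the distribution functions converge uniformly, so $U^k(t)\to U(t)$ a.s. The second case reduces to the first if we subtract from $U^k(t)$ an independent variable uniform on $(0,1/n_k)$. Composition with $U^k$ is then an isometry of $L^p$. It therefore suffices to treat $g^k=g$ bounded and continuous, and that case is clear.
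\end{proof}

The controlled version of \eqref{SDE} and its cost are
\begin{equation}\label{contr}
\mathrm{d}X_i=\big(b^n(U_i)+\sigma^n(U_i)\,u_i\big)\dd t+\sigma^n(U_i)\dd W_i,\qquad \Gamma_n=\frac1{2n}\sum_{i=1}^n\int_0^Tu_i^2\dd t .
\end{equation}
We call $w:[0,T]\times C([0,T],\rr)\to\rr$ \emph{regular} if it is bounded, progressively measurable and continuous in the path.

\begin{prop}\label{limits}
{\rm(i)} $J$ has compact level sets. Moreover, if $\sup_kJ(\gamma^k)<\infty$, then along a subsequence the corresponding processes and controls can be realized so that $X^k\to X$ a.s.\ and $u^k\to\bar u$ weakly in $L^2$. The law of $X$ is then admissible, with control $\ev[\bar u(t)\,|\,X(s),\,s\le t]$.

{\rm(ii)} If $\gamma$ is admissible, the measure $\sigma(R_\gamma(t,x))\,\gamma(t)(\mathrm{d}x)\dd t$ has a density in $L^2([0,T]\times\rr)$, whose norm is bounded in terms of $J(\gamma)$.

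{\rm(iii)} If $\sup_n\ev\,\Gamma_n<\infty$ in \eqref{contr}, then $(\rho^n,\Gamma_n)$ is tight in $\X\times\rr$, and every limit point $(\gamma,\Gamma)$ satisfies $J(\gamma)\le\Gamma$ a.s.

{\rm(iv)} Suppose in addition that $u_i=g^n[\pi(\rho^n)](t,U_i)+w(t,X_i)$. Here $w$ is regular, $g^n[\mu](t,\cdot)$ is constant on cells, and $g^n[\mu^n]\to g[\mu]$ in $L^2$ whenever $\mu^n\to\mu$ in $\Y$. Then a.s.\ $\gamma$ has control $g[\pi(\gamma)](t,U)+w$, and $\Gamma=J(\gamma)$.
\end{prop}

\begin{proof}
\textit{Step 1.} Consider \eqref{contr} and let $i$ be a uniformly random label. For a.e.\ $t$ the rank $U_i(t)$ is uniform on $\{1/n,\ldots,1\}$. Hence $b^n(U_i)$, $\sigma^n(U_i)^2$ and $\sigma^n(U_i)u_i$ are uniformly integrable on $[0,T]\times\Omega$. Truncating the drift and the diffusion coefficient of $X_i$ at level $M$ therefore changes $X_i$ by a process whose supremum tends to $0$ in $L^1$ as $M\to\infty$, uniformly in $n$. So the laws of $X_i$ are tight and $\sup_t|X_i(t)|$ is uniformly integrable. These laws are the mean measures of $\rho^n$, and it follows that $\rho^n$ is tight in $\X$. The same argument shows that the level sets of $J$ are relatively compact.

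\smallskip

\textit{Step 2.} Let $j$ be a second, independent random label. By Tanaka's formula, the expected local time of $X_i-X_j$ is bounded uniformly in the level and in $n$. The occupation times formula gives
\begin{equation}\label{occ}
\ev\int_0^T\big(\sigma^n(U_i)^2+\sigma^n(U_j)^2\big)\,\one_{\{|X_i-X_j|<\epsilon,\ i\ne j\}}\dd t\le C\epsilon .
\end{equation}
Thus, for every $\eta>0$,
\[
\ev\int_0^T\rho^n(t)^{\otimes2}(|x-y|<\epsilon)\dd t\le C\epsilon/\eta^2+T\,\mathrm{Leb}(\sigma^n<\eta)+T/n .
\]
Let $n\to\infty$, $\epsilon\downarrow0$ and $\eta\downarrow0$, in this order. We find that a.s.\ a limit point has no atoms for a.e.\ $t$.

The bound \eqref{occ} also holds, with $\sigma$ in place of $\sigma^n$, for two independent copies of an admissible process. So limits of laws with bounded $J$ have no atoms for a.e.\ $t$. The same bound shows that the convolutions in $x$ of the measure in (ii) with $\epsilon^{-1}\one_{(0,\epsilon)}$ are bounded in $L^2$, which proves (ii).

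\smallskip

\textit{Step 3.} Suppose that $X^k\to X$ a.s.\ and $u^k\to\bar u$ weakly, in either situation of Lemma \ref{conv}. Let $A^k$ and $s^k$ be the corresponding drift and diffusion coefficients. Take $t<t'$, $f\in C_c^\infty(\rr)$ and a bounded continuous function $G$ of the path on $[0,t]$. By Lemma \ref{conv},
\begin{equation}\label{mart}
\ev\Big[G(X^k)\Big(f(X^k(t'))-f(X^k(t))-\int_t^{t'}\big(A^kf'(X^k)+\tfrac12(s^k)^2f''(X^k)\big)\Big)\Big]
\end{equation}
converges to the same expression for $(X,\bar u)$. If the limit vanishes for a countable determining family of $(t,t',f,G)$, then $X$ solves \eqref{limit} in its own filtration, with $u$ the projection of $\bar u$. In that case its law satisfies $J\le\frac12\liminf_k\ev\int_0^T(u^k)^2\dd t$. In (i) the expressions \eqref{mart} are zero, so (i) follows.

For (iii), pass to a subsequence and use Skorokhod's representation, so that $(\rho^n,\Gamma_n)\to(\gamma,\Gamma)$ a.s. Apply the preceding paragraph for a fixed outcome, with $X^n$ the path of a random label. Then \eqref{mart} equals $\frac1n\sum_iG(X_i)\int_t^{t'}f'(X_i)\sigma^n(U_i)\dd W_i$. This has second moment $O(1/n)$, so it tends to $0$ a.s.\ along a further subsequence, and (iii) follows. In (iv), Lemma \ref{conv} shows that the controls converge strongly to the stated limit.
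\end{proof}

Let $\pp^n$ be the probability measure for \eqref{SDE}. If $\Ent(\bar\pp^n|\pp^n)<\infty$, then under $\bar\pp^n$ the particles solve \eqref{contr} for some controls with $n\,\bar\ev\,\Gamma_n\le\Ent(\bar\pp^n|\pp^n)$; see \cite[Theorem 2.1]{Le}. Apply this to $\bar\pp^n=\pp^n(\,\cdot\,|\,\rho^n\in F)$ with $F\subset\X$ closed, for which the entropy is $-\log\pp^n(\rho^n\in F)$. The limit points in Proposition \ref{limits}(iii) lie in $F$, whence
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac1n\log\pp^n(\rho^n\in F)\le-\inf_FJ .
\end{equation}
Conversely, given controls with $\Gamma_n$ bounded by a constant, Girsanov's theorem produces a measure $\bar\pp^n$ under which \eqref{contr} holds and $\Ent(\bar\pp^n|\pp^n)=n\,\bar\ev\,\Gamma_n$. The entropy inequality $\bar\pp^n(E)\log\pp^n(E)\ge-\Ent(\bar\pp^n|\pp^n)-\log2$ then shows that
\begin{equation}\label{lower}
\bar\pp^n(\rho^n\in O)\to1\quad\text{implies}\quad\liminf_{n\to\infty}\frac1n\log\pp^n(\rho^n\in O)\ge-\limsup_{n\to\infty}\bar\ev\,\Gamma_n .
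\end{equation}

\subsection{Proof of Theorem \ref{T2}}

The \emph{mean control} of an admissible law is $h_\gamma(t,r)=\ev_\gamma[u(t)\,|\,U(t)=r]$. By It\^o's formula, $\pi(\gamma)$ solves \eqref{PDE} with $h=h_\gamma$. Since \eqref{PDE} can be solved for $h$,
\begin{equation}\label{samemean}
\text{admissible laws with the same marginals have the same mean control.}
\end{equation}
The key to Theorem \ref{T2} is a quantitative converse. Let $\phi(z)=\sqrt{1+z^2}-1$, so that $|\phi'|\le1$ and $0<\phi''\le1$.

\begin{prop}\label{contraction}
Let $\sigma,\sigma'\in L^2(0,1)$ be positive a.e. Let $\gamma$ be admissible for $(b,\sigma)$ and $\gamma'$ for $(b,\sigma')$, and put $\Delta=Q_\gamma-Q_{\gamma'}$. Then, for all $t$,
\[
\int_0^1\phi(\Delta(t,r))\dd r\le\int_0^t\!\!\int_0^1\phi'(\Delta)\,(\sigma h_\gamma-\sigma'h_{\gamma'})\dd r\dd s+\frac t2\,\|\sigma-\sigma'\|^2 .
\]
\end{prop}

By Jensen's inequality, the left-hand side is at least $\phi(d_1(\gamma(t),\gamma'(t)))$.

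\begin{proof}
\textit{Step 1.} Consider It\^o processes $\mathrm{d}X_i=A_i\dd t+s_i\dd W_i$, $i\le N$, driven by independent Brownian motions and without ties at a.e.\ time. Let $Y_1\le\cdots\le Y_N$ be their order statistics, and let $i(k)$ be the current label of the $k$-th smallest. By L\'evy's theorem, the processes $\beta_k=\sum_j\int\one_{\{i(k)=j\}}\dd W_j$ form an $N$-dimensional Brownian motion.

The sum of the $k$ smallest coordinates is a concave function on $\rr^N$, which is locally linear where the $k$-th and $(k+1)$-th smallest differ. Apply It\^o's formula to its mollifications and pass to the limit. This gives
\[
\mathrm{d}Y_k=A_{i(k)}\dd t+s_{i(k)}\dd\beta_k+\mathrm{d}L_{k-1}-\mathrm{d}L_k ,
\]
where $L_0=L_N=0$ and $L_k$ is continuous, nondecreasing, and grows only when $Y_k=Y_{k+1}$.

Take a second such system, marked by primes. As in the Yamada-Watanabe construction \cite[Section 5.3.D]{KS}, realize both on one space so that $\beta=\beta'$ and the systems are conditionally independent given $\beta$. Then $\beta$ is a Brownian motion in the joint filtration. In It\^o's formula for $\sum_k\phi(Y_k-Y_k')$, the coefficient of $\mathrm{d}L_k$ is $\phi'(Y_{k+1}-Y'_{k+1})-\phi'(Y_k-Y'_k)$, which is nonpositive when $Y_k=Y_{k+1}$. The terms in $\mathrm{d}L_k'$ are nonpositive by symmetry. Hence
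\begin{equation}\label{ranked}
\begin{split}
\mathrm{d}\sum_k\phi(Y_k-Y'_k)\le{}&\sum_k\phi'(Y_k-Y'_k)\Big((A_{i(k)}-A'_{i'(k)})\dd t+(s_{i(k)}-s'_{i'(k)})\dd\beta_k\Big)\\
&+\frac12\sum_k(s_{i(k)}-s'_{i'(k)})^2\dd t .
\end{split}
\end{equation}

\textit{Step 2.} Let the two systems consist of $N$ independent copies of $\gamma$ and of $\gamma'$. Divide \eqref{ranked} by $N$, take expectations, and write averages over $k$ as integrals over $r$, with $k=\lceil Nr\rceil$. For each $t$ we have $Y_{\lceil Nr\rceil}(t)\to Q_\gamma(t,r)$ in $L^1(\mathrm{d}r\otimes\pp)$, and likewise for $Y'$. So the left-hand side tends to $\int_0^1\phi(\Delta(t,r))\dd r$.

For a.e.\ $t$, the variables $U_{(k)}=R_\gamma(t,Y_k(t))$ are the order statistics of $N$ independent uniform variables. Therefore $g(U_{(\lceil Nr\rceil)})\to g(r)$ in $L^p(\mathrm{d}r\otimes\pp)$ for every $g\in L^p(0,1)$. Indeed, this holds for bounded continuous $g$, and the map from $g$ to the left-hand side is an isometry. Taking $g=\sigma$, and $g=\sigma'$ in the second system, shows that the last term of \eqref{ranked} contributes $\frac t2\|\sigma-\sigma'\|^2$ in the limit.

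Taking $g=\Delta(t,\cdot)$ shows that the bounded variable $\phi'(Y_k-Y'_k)-\phi'(\Delta(t,U_{(k)}))$ tends to $0$ in measure. Under $\mathrm{d}r\otimes\pp$ the variable $A_{i(k)}$ has the law of $A(t)$, for every $N$. So the term containing $A$ has the same limit as
\[
\frac1N\sum_{k}\ev\int_0^t\phi'(\Delta(s,U_{(k)}))\,A_{i(k)}\dd s=\int_0^t\!\!\int_0^1\phi'(\Delta)\,(b+\sigma h_\gamma)\dd r\dd s .
\]
The term containing $A'$ is treated in the same way, and $b$ cancels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textit{Step 1.} Let $\sigma>0$ a.e. Given $h$, let $h^n(t,\cdot)$ be its average over cells, and use the controls $u_i=h^n(t,U_i)$. By Proposition \ref{limits}(iv), the limit points are admissible laws with control $h(t,U)$, and $\Gamma_n\to\frac12\|h\|^2$. By Proposition \ref{contraction}, all admissible laws with mean control $h$ have the same marginals. We call these $S(h)$.

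The superposition principle \cite[Theorem 2.5]{Tr} states that a weakly continuous probability solution of a Fokker-Planck equation, against which the coefficients are integrable, is the path of marginals of a solution of the martingale problem. Hence every solution of \eqref{PDE} comes from an admissible law with control $h(t,U)$, and so equals $S(h)$.

By Jensen's inequality, $I(\mu)=\min\{J(\gamma):\pi(\gamma)=\mu\}$. So $I$ is a good rate function, and the upper bound follows from \eqref{upper}. The lower bound follows from \eqref{lower} with the controls above.

\smallskip

\textit{Step 2.} For general $\sigma$, let $S_\epsilon$ and $I_\epsilon$ correspond to $\sigma+\epsilon$. Proposition \ref{contraction} gives
\[
\sup_t\,\phi\big(d_1(S_\epsilon(h)(t),S_{\epsilon'}(h)(t))\big)\le|\epsilon-\epsilon'|\sqrt T\,\|h\|+T(\epsilon-\epsilon')^2/2 .
\]
So $S_\epsilon$ converges to a map $S$, uniformly on bounded sets. If $\sigma>0$ a.e., we may take $\epsilon'=0$, and the two definitions of $S$ agree.

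Let $h_k\to h$ weakly. The paths $S_\epsilon(h_k)$ lie in a compact set. When we compare them with $S_\epsilon(h)$ by Proposition \ref{contraction}, the factor $(\sigma+\epsilon)\phi'(\Delta)$ thus converges strongly in $L^2$ along subsequences, and we get $S_\epsilon(h_k)\to S_\epsilon(h)$. Consequently $S(h_k)\to S(h)$, and $S_{\epsilon_k}(h_k)\to S(h)$ whenever $\epsilon_k\to0$. By weak compactness of balls it follows that $I$ is good, that
\[
I(\mu)=\sup_{\delta>0}\,\liminf_{\epsilon\downarrow0}\,\inf_{B(\mu,\delta)}I_\epsilon,\qquad\text{and that}\qquad\inf_FI\le\limsup_{\epsilon\downarrow0}\,\inf_FI_\epsilon\quad\text{for closed }F .
\]
Given these three facts, the principles with rate functions $I_\epsilon$ imply the one with rate function $I$, provided that the systems with coefficient $\sigma^n+\epsilon$ are exponentially good approximations of \eqref{SDE}; see \cite[Theorem 4.2.16]{DZ}. Couple the two systems as in \eqref{ranked}. Then $\frac1n\sum_k\phi(Y_k-Y'_k)$ is at most $\epsilon^2T/2$ plus a martingale with quadratic variation at most $\epsilon^2T/n$. For small $\epsilon$, the probability that the two paths of marginals are more than $\delta$ apart is therefore at most
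\[
\exp\Big(-\frac{n\,(\phi(\delta)-\epsilon^2T/2)^2}{2\epsilon^2T}\Big),
\]
as required.
\end{proof}

\subsection{Proof of Corollaries \ref{C3} and \ref{C4}}

From now on Assumption \ref{A2} holds as well. We first rule out atoms at exceptional times.

\begin{lemma}\label{noatoms}
If $\gamma$ is admissible, then $\gamma(t)$ has no atoms for any $t>0$. In particular, $R_\gamma$ is uniformly continuous on $[s,T]\times\rr$ for every $s>0$.
\end{lemma}

\begin{proof}
Suppose that $p=\gamma(X(t)=x)>0$. Put
\[
E_\epsilon=\{|X(t-\epsilon)-x|\le\epsilon^{1/4}\},\qquad\xi_\epsilon=\epsilon^{-1/2}\,\one_{E_\epsilon}\int_{t-\epsilon}^t\sigma(U)\dd W .
\]
Truncation of $\sigma$ shows that $\xi_\epsilon^2$ is uniformly integrable. Also $\ev\int_{t-\epsilon}^t|A|\dd s=o(\sqrt\epsilon)$. It follows that $\one_{E_\epsilon}\to\one_{\{X(t)=x\}}$ in probability. Hence $\xi_\epsilon$ differs by $o(1)$ in probability from the $\F_{t-\epsilon}$-measurable variable $\epsilon^{-1/2}\one_{E_\epsilon}(x-X(t-\epsilon))$. Truncating both variables and using uniform integrability, we get $\xi_\epsilon-\ev[\xi_\epsilon|\F_{t-\epsilon}]\to0$ in $L^2$. The conditional expectation is zero, so $\ev\,\xi_\epsilon^2\to0$. But for small $\epsilon$ It\^o's isometry gives
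\[
\ev\,\xi_\epsilon^2\ge\inf\Big\{\int_B\sigma^2\dd r:\ \mathrm{Leb}(B)\ge p/2\Big\}>0 .\qedhere
\]
\end{proof}

The next proposition is the uniqueness statement for a tagged particle. The particle may reach the ranks $0$ and $1$, where we have no local information on the coefficients. The proof gets around this with a maximum principle for distribution functions.

\begin{prop}\label{tagged}
Let $\mu=S(h)$. Let $\gamma^\mu$ be an admissible law with control $h(t,U)$, and let $W^\mu$ be its Brownian motion. Let $\gamma$ be an admissible law with marginals $\mu$, and write its control as $u=h(t,U)+v$. Then $\gamma\ll\gamma^\mu$, with density $\Ex_t(v\cdot W^\mu)$ on $\F_t$.
\end{prop}

\begin{proof}
Write $R=R_\mu$ and $V(t)=\Ex_t(-v\cdot W)$. This is a positive continuous local martingale under $\gamma$. We shall prove that $V(T)\,\gamma\le\gamma^\mu$. All statements about $\gamma$ below apply also to $\gamma^\mu$, with $V=1$.

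\smallskip

\textit{Step 1.} Fix $s>0$ and $\delta\in(0,1/2)$. Choose $\eta>0$ so that, on $[s,T]\times\rr$, the function $R$ changes by at most $\delta/2$ when $t$ changes by at most $\eta$ and $x$ by at most $3\eta$. In the coefficients $b(R)$ and $\sigma(R)$, truncate $R$ to $[\delta/2,1-\delta/2]$. A one-dimensional martingale problem with bounded measurable coefficients and a uniformly positive diffusion coefficient is well posed \cite[Exercise 7.3.3]{SV}. We thus obtain a strong Markov family $P_{t,x}$.

Fix $s\le t<t'\le t+\eta$. Let $\Pi_x$ be the subprobability measure obtained by weighting $P_{t,x}$ with the stochastic exponential, over $[t,t']$, of $h(\cdot,R(\cdot,X))$ against the driving Brownian motion. We claim that
\begin{equation}\label{KM}
\Pi_x(X(t')\le y)+\Pi_{x'}(X(t')>y)\le1\qquad\text{for }x'\le x\text{ and }y\in\rr .
\end{equation}
Call the two terms $a$ and $a'$. Two independent paths that realize these events must meet. Exchanging them after their first meeting, as in \cite{KM}, preserves both $P_{t,x}\otimes P_{t,x'}$ and the product of the weights. Hence $aa'\le(1-a)(1-a')$, which is \eqref{KM}.

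Call $x$ \emph{central} if it lies within $2\eta$ of a point $z$ with $\delta\le R(t,z)\le1-\delta$. Let $B$ be the event that $|X-X(t)|<\eta$ on $[t,t']$. Where $X(t)$ is central, every event $E$ determined by the path on $[t,t']$ satisfies
\begin{equation}\label{local}
\ev_\gamma\Big[\frac{V(t')}{V(t)}\,\one_{B\cap E}\,\Big|\,\F_t\Big]\le\Pi_{X(t)}(E).
\end{equation}
To see this, stop $X$ when it has moved by $\eta$ or when $\int_t^\cdot u^2$ reaches $M$. Until then the truncation of $R$ is inactive. After $u$ is removed by Girsanov's theorem, uniqueness shows that the stopped process has the law prescribed by $P_{t,X(t)}$. Now let $M\to\infty$ and multiply by the weight defining $\Pi_{X(t)}$. The two exponentials combine to $V(t')/V(t)$.

\smallskip

\textit{Step 2.} Let $G\ge0$ be bounded and $\F_s$-measurable, and let $g\ge0$ be a bounded Borel function. For $t\ge s$ put
\[
F_t(y)=\ev_\gamma\big[D(t);\,X(t)\le y\big],\qquad F'_t(y)=\ev_{\gamma^\mu}\big[g(X(s));\,X(t)\le y\big],
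\]
where $D(t)=GV(t)/V(s)$. We claim that $F_s\le F'_s$ implies $F_t\le F'_t$ for all $t\ge s$.

By monotone convergence we may multiply $D(t)$ by the indicator of $\{\sup_{[s,t]}V\le MV(s)\}$. Then $D$ and $g$ are bounded by a constant $C$, so that $\mathrm{d}F_t$ and $\mathrm{d}F'_t$ are at most $C\mu(t)$. Their total masses satisfy $m_t\le m'_t=m'_s$.

Take $t<t'$ as in Step 1, fix $y$, and put $\kappa_t=\max(C\delta,\sup(F_t-F'_t))$. Let
\[
a(x)=\frac{\ev_\gamma[D(t');\,B,\,X(t')\le y\,|\,X(t)=x]}{\ev_\gamma[D(t)\,|\,X(t)=x]}\le1 .
\]
Define $a'(x)$ in the same way from $\gamma^\mu$, the weight $g(X(s))$ and the event $\{X(t')>y\}$. For $\theta\in(\kappa_t,m_t)$, pair the quantiles $x=F_t^{-1}(\theta)$ and $x'=(F'_t)^{-1}(\theta-\kappa_t)$. The definition of $\kappa_t$ gives
\[
x'\le x,\qquad R(t,x)>\delta,\qquad R(t,x')<1-\delta .
\]
If $x-x'\le2\eta$, both points are central, and $a(x)+a'(x')\le1$ for a.e.\ $\theta$ by \eqref{local} and \eqref{KM}. If $x-x'>2\eta$, one of the two terms vanishes and the same inequality holds. The paired mass is $(m_t-\kappa_t)^+$, so
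\[
\int a\dd F_t+\int a'\dd F'_t\le m_t+m'_t-(m_t-\kappa_t)^+\le m'_t+\kappa_t .
\]
The left-hand side is at least $F_{t'}(y)+m'_t-F'_{t'}(y)-C\gamma(B^c)-C\gamma^\mu(B^c)$. Therefore
\[
\kappa_{t'}\le\kappa_t+C\gamma(B^c)+C\gamma^\mu(B^c).
\]
Sum this over a partition of a time interval starting at $s$. The sum of the error terms tends to $0$ with the mesh. Indeed, truncate the drift and the diffusion coefficient of $X$ at a high level. The truncated part contributes at most a constant times the mesh, by a fourth moment bound. The remainder contributes little, uniformly in the partition, by the inequalities of Markov and Doob. Hence $F_t-F'_t\le C\delta$ for all $t\ge s$, and we let $\delta\downarrow0$. By symmetry, the claim holds for upper tails as well.

\smallskip

\textit{Step 3.} Let $K_{s,t}\psi(x)=\ev_{\gamma^\mu}[\psi(X(t))\,|\,X(s)=x]$. Step 2 with $g(x)=\ev_\gamma[G\,|\,X(s)=x]$ gives
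\begin{equation}\label{super}
\ev_\gamma[V(t)\,\psi(X(t))\,|\,\F_s]\le V(s)\,K_{s,t}\psi(X(s)),\qquad0<s<t,
\end{equation}
when $\psi$ is the indicator of a half-line, and hence when $\psi\ge0$ is bounded and monotone. For $\gamma=\gamma^\mu$, the inequalities for a half-line and its complement force equality. So $\gamma^\mu$ is Markov on $(0,T]$. Next use Step 2 with $\gamma=\gamma^\mu$, taking for $G$ and $g$ normalized indicators of two disjoint intervals of values of $X(s)$. It shows that $K_{s,t}$ maps monotone functions to functions that are monotone $\mu(s)$-a.e.

Fix $t$ and put $N^\psi(s)=V(s)K_{s,t}\psi(X(s))$ for $0<s\le t$. If $\psi$ is the indicator of a half-line, the facts just proved show that $N^\psi$ and $N^{1-\psi}$ are supermartingales under $\gamma$. Their sum is $V$, whose expectation is right-continuous, so they have right-continuous versions. Since $V$ is a local martingale, the increasing parts of their Doob-Meyer decompositions vanish. By linearity, $N^\psi$ is then a local martingale when $\psi$ is the indicator of an interval. Being nonnegative, it is a supermartingale. Thus \eqref{super} holds for intervals, and so for all Borel $\psi\ge0$.

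Let $\Psi\ge0$ be a bounded function of the path at finitely many times after $s$. Iterating \eqref{super} gives
\[
\ev_\gamma[V(T)\Psi]\le\ev_\gamma\big[V(s)\,\ev_{\gamma^\mu}[\Psi\,|\,X(s)]\big].
\]
As $s\downarrow0$ we have $V(s)\to1$ in $L^1(\gamma)$, and the right-hand side tends to $\ev_{\gamma^\mu}\Psi$. So $V(T)\gamma\le\gamma^\mu$, and likewise $V(t)\gamma\le\gamma^\mu$ on $\F_t$. As $V>0$, we obtain $\gamma\ll\gamma^\mu$. Under $\gamma$ we have $W^\mu=W+\int v\dd t$, so the density on $\F_t$ is at most $1/V(t)=\Ex_t(v\cdot W^\mu)$. Equality holds because this exponential has expectation at most $1$ under $\gamma^\mu$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C3} and \ref{C4}]
The law $\gamma^\mu$ was constructed in the proof of Theorem \ref{T2}, and it is unique by Proposition \ref{tagged} with $v=0$. Let $\pi(\gamma)=\mu$. If $J(\gamma)<\infty$, then $\ev_\gamma[v(t)\,|\,X(t)]=0$ by \eqref{samemean}, and so
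\[
J(\gamma)=\tfrac12\|h\|^2+\tfrac12\|v\|_\gamma^2=I(\mu)+\Ent(\gamma\,|\,\gamma^\mu).
\]
If $\Ent(\gamma\,|\,\gamma^\mu)<\infty$, then $J(\gamma)<\infty$ by \cite[Theorem 2.1]{Le}. This proves Corollary \ref{C3}. Taking $h=0$ shows that $J$ has a unique zero. The exponential decay follows from \eqref{upper}, since $J$ is good, and the last assertion follows from \cite[Proposition 2.2]{Sz}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Only the lower bound remains. Our feedback will be a function of the rank that may oscillate rapidly, and we need to know that it does not acquire a dependence on the past in the limit. The proof is a compensated compactness argument in the spirit of Murat and Tartar.

\begin{lemma}\label{mixing}
In the situation of Proposition \ref{limits}{\rm(i)}, let $c^k$ be functions such that $c^k(t,U^k(t))\to\bar c$ weakly in $L^2$. Then $\ev[\bar c(t)\,|\,X(s),\,s\le t]=\ev[\bar c(t)\,|\,X(t)]$ for a.e.\ $t$.
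\end{lemma}

\begin{proof}
Let $R^k$ and $R$ be the distribution functions of $X^k$ and $X$. Fix $s>0$ and a continuous function $G$ of the path on $[0,s]$ with values in $[0,1]$. For $t>s$ put
\[
p(t,x)=\ev[G\,|\,X(t)=x],\qquad N(t,x)=\ev[G;\,X(t)\le x],\qquad z=\sigma(R)\,\partial_xR ,
\]
and define $p^k$, $N^k$, $z^k$ likewise. Then $\sigma(R)\partial_xN=pz$, and the $z^k$ are bounded in $L^2$ by Proposition \ref{limits}(ii). By Lemma \ref{noatoms}, the set $O=\{(t,x):s<t<T,\ 0<R(t,x)<1\}$ is open, and $R^k\to R$ and $N^k\to N$ locally uniformly on it. Let $0\le\chi\in C_c^\infty(O)$. Near the support of $\chi$, the functions $\sigma(R)$ and $\sigma(R^k)$ are bounded above and below, uniformly for large $k$.

It\^o's formula gives $\partial_tN=\frac12\partial_x(\sigma(R)^2\partial_xN)-\ev[GA(t);X(t)\in\cdot\,]$. Mollify this in $x$, multiply by $\chi$ times the mollified $N$, and integrate. Since $N$ is continuous and $\partial_xN\in L^2_{\rm loc}(O)$, we may remove the mollification and obtain
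\[
\iint\chi\,(pz)^2\dd x\dd t=\iint N^2\,\partial_t\chi\dd x\dd t-\ev\int_s^TG\,N(t,X)\big(\partial_x\chi(t,X)\,\sigma(U)^2+2\chi(t,X)\,A\big)\dd t .
\]
The same identity holds for $X^k$, and by Lemma \ref{conv} the right-hand sides converge. That lemma also gives $p^kz^k\to pz$ weakly in $L^2$. Hence $p^kz^k\to pz$ strongly in $L^2_{\rm loc}(O)$. The choice $G=1$ gives $z^k\to z$. It follows that $(p^k-p)z^k\to0$ in $L^2_{\rm loc}(O)$, and therefore
\[
\ev\int_s^T\big(\chi\,|p^k-p|\big)(t,X^k(t))\dd t\to0 .
\]
The densities $\partial_xR^k$ are bounded in $L^2$ on the support of $\chi$. Approximating $p$ by continuous functions, we conclude that $(\chi p^k)(t,X^k)\to(\chi p)(t,X)$ in $L^2$.

We can now pass to the limit in $\ev\int\chi\,G\,c^k\dd t=\ev\int\chi\,p^k\,c^k\dd t$. The result is
\[
\ev\int_s^T\chi\,G\,\bar c\dd t=\ev\int_s^T\chi\,p\,\bar c\dd t=\ev\int_s^T\chi\,G\;\ev[\bar c(t)\,|\,X(t)]\dd t .
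\]
For each $t\in(s,T)$ we have $(t,X(t))\in O$ a.s. Since $\chi$, $s$ and $G$ are arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{feedback}
Let $\mu=S(h)$ and let $w$ be regular. Let $\mathcal S(w)$ be the set of admissible laws $\gamma'$ with marginals $\mu$ and control $h(t,U)+w-\ev_{\gamma'}[w\,|\,X(t)]$. Then $\mathcal S(w)$ is not empty, and for every open set $O\supset\mathcal S(w)$,
\[
\liminf_{n\to\infty}\frac1n\log\pp^n(\rho^n\in O)\ge-\sup_{\mathcal S(w)}J .
\]
\end{prop}

\begin{proof}
For $\Lambda>0$ and $\nu\in\Y$ define the feedback
\[
c_\Lambda[\nu](t,r)=-\Lambda\,\sigma(r)\,\phi'\big(Q_\nu(t,r)-Q_\mu(t,r)\big).
\]
Let $\mathcal S_\Lambda$ be the set of admissible laws $\gamma'$ with control $(h+c_\Lambda[\pi(\gamma')])(t,U)+w$. Define $c^n_\Lambda[\nu]$ by the same formula, with $\sigma^n$ in place of $\sigma$ and with the quantiles evaluated at the midpoint of the cell of $r$. The controls
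\begin{equation}\label{controls}
u_i=\big(h^n+c^n_\Lambda[\pi(\rho^n)]\big)(t,U_i)+w(t,X_i)
\end{equation}
are adapted, and their cost $\Gamma_n$ is bounded by a constant. By Proposition \ref{limits}(iv), every limit point $(\gamma',\Gamma)$ satisfies $\gamma'\in\mathcal S_\Lambda$ and $\Gamma=J(\gamma')$ a.s. In particular $\mathcal S_\Lambda\neq\emptyset$.

Take any $\Lambda_k\to\infty$ and $\gamma^k\in\mathcal S_{\Lambda_k}$, with feedbacks $c^k$. Apply Proposition \ref{contraction} to $\gamma^k$ and $\gamma^\mu$, and multiply by $\Lambda_k$. This gives
\begin{equation}\label{energy}
\Lambda_k\int_0^1\phi\big(Q_{\gamma^k}(t,r)-Q_\mu(t,r)\big)\dd r+\int_0^t\!\!\int_0^1(c^k)^2\dd r\dd s\le-\ev_{\gamma^k}\int_0^tc^k(s,U)\,w\dd s .
\end{equation}
So $\|c^k\|\le\sqrt T\sup|w|$ and $\pi(\gamma^k)\to\mu$. Pass to a subsequence as in Proposition \ref{limits}(i), along which also $c^k(t,U^k)\to\bar c$ weakly. By Lemma \ref{mixing}, the limit $\gamma'$ has control $h(t,U)+w+\ev[\bar c(t)\,|\,X(t)]$. Its marginals are $\mu$, so \eqref{samemean} forces $\ev[\bar c(t)\,|\,X(t)]=-m(t)$, where $m(t)=\ev[w\,|\,X(t)]$. Thus $\gamma'\in\mathcal S(w)$.

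By \eqref{energy} and Lemma \ref{mixing} again,
\[
\limsup_k\|c^k\|^2\le-\ev\int_0^T\bar c\,w\dd t=\|m\|_{\gamma'}^2 .
\]
As $-m$ is a conditional expectation of the weak limit $\bar c$, this forces $c^k(t,U^k)\to-m$ strongly. Hence $J(\gamma^k)\to J(\gamma')$.

The sequence $\gamma^k$ was arbitrary. So, given $\epsilon>0$, for all large $\Lambda$ we have $\mathcal S_\Lambda\subset O$ and $J\le\sup_{\mathcal S(w)}J+\epsilon$ on $\mathcal S_\Lambda$. Now apply \eqref{lower} to the controls \eqref{controls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\gamma$ be admissible and let $O$ be an open neighborhood of $\gamma$. Put $\mu=\pi(\gamma)$ and $h=h_\gamma$, and write the control as $h(t,U)+v$, so that $\ev_\gamma[v(t)\,|\,X(t)]=0$. Let $\epsilon\in(0,1)$. We shall find a regular $w$ such that every $\gamma'\in\mathcal S(w)$ satisfies
\begin{equation}\label{goal}
\sup_E|\gamma'(E)-\gamma(E)|\le3\epsilon,\qquad J(\gamma')\le J(\gamma)+\epsilon .
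\end{equation}
Since the level sets of $J$ are compact in $\X$, \eqref{goal} implies $\mathcal S(w)\subset O$ for small $\epsilon$. Proposition \ref{feedback} then gives the lower bound. Together with \eqref{upper} and Proposition \ref{limits}(i), this proves the theorem. Below, $\ev^\mu$ denotes expectation under $\gamma^\mu$, and $\ev^\mu_t$ denotes conditional expectation given $X(t)$ under $\gamma^\mu$.

\smallskip

\textit{Step 1.} We first replace $v$ by a bounded control. Plain truncation would change the marginals, so we set aside a small fraction of the particles to compensate for it.

Let $v^M$ be $v$ truncated to $[-M,M]$. Let $Z$ be the density process of $\gamma$ with respect to $\gamma^\mu$, and let $Z^M=\Ex(v^M\cdot W^\mu)$. By Proposition \ref{tagged}, under $\gamma$ we have $Z^M/Z=\Ex((v^M-v)\cdot W)$. This tends to $1$ uniformly in time, in probability, as $M\to\infty$. Define
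\[
\tau=\inf\{t:Z^M(t)\ge(1+\epsilon)Z(t)\},\qquad D(t)=(1-\epsilon)\,\frac{Z^M(t)}{Z(t)}\,\one_{\{t<\tau\}}\le1-\epsilon^2,
\]
with $\inf\emptyset=\infty$, and
\[
\zeta(t)=-\frac{\ev_\gamma[D(t)v^M(t)\,|\,X(t)]}{1-\ev_\gamma[D(t)\,|\,X(t)]}.
\]
Then $\zeta(t)$ is a function of $(t,X(t))$, bounded by $K=M/\epsilon^2$. As $M\to\infty$ we have $Dv^M\to(1-\epsilon)v$ in $L^2(\mathrm{d}t\otimes\gamma)$, so $\|\zeta\|_\gamma\to0$. Also $\ev_\gamma D(T)\to1-\epsilon$. Fix $M$ such that $\|\zeta\|^2_\gamma\le\epsilon$ and $\ev_\gamma D(T)\ge1-2\epsilon$.

Let $\tilde\gamma$ be the probability measure whose density process with respect to $\gamma^\mu$ is
\[
\tilde Z=(1-\epsilon)\,\Ex\big((v^M\one_{[0,\tau)}+\zeta\one_{[\tau,\infty)})\cdot W^\mu\big)+\epsilon\,\Ex(\zeta\cdot W^\mu).
\]
Put $\theta=DZ/\tilde Z\in[0,1]$. Then $\tilde Z=\Ex(\tilde v\cdot W^\mu)$ with $\tilde v=\zeta+\theta(v^M-\zeta)$, and $|\tilde v|\le K$. Since $\tilde\gamma\ge D(T)\gamma$, we have $\sup_E|\tilde\gamma(E)-\gamma(E)|\le2\epsilon$. The laws $\gamma$ and $\gamma^\mu$ have the same marginals, so the definition of $\zeta$ gives
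\begin{equation}\label{balance}
\ev^\mu_t[\theta\tilde Z]\le1,\qquad\zeta+\ev^\mu_t\big[\theta\tilde Z\,(v^M-\zeta)\big]=0 .
\end{equation}

\textit{Step 2.} Choose a regular $w$ with $|w|\le K$ and $\|w-\tilde v\|_{\gamma^\mu}\le\delta$. This is possible because simple processes with continuous coefficients are dense. Let $\gamma'\in\mathcal S(w)$ and $m(t)=\ev_{\gamma'}[w\,|\,X(t)]$. We show that $\gamma'$ is close to $\tilde\gamma$, by a Gronwall argument for the entropy similar to that of \cite{La}.

By Proposition \ref{tagged}, $\gamma'$ has density process $Z'=\Ex((w-m)\cdot W^\mu)$, and $\ev^\mu Z'(T)^2\le e^{4K^2T}$. The Cauchy-Schwarz inequality gives $\|w-\tilde v\|_{\gamma'}^2\le C\delta$. Here and below $C$ depends only on $K$ and $T$. By \eqref{balance},
\[
m(t)=\ev_{\gamma'}[w-\tilde v\,|\,X(t)]+\ev^\mu_t\big[(Z'-\tilde Z)\,\theta\,(v^M-\zeta)\big].
\]
Since $\ev^\mu_tZ'=1$ and $\ev^\mu_t[\theta\tilde Z]\le1$, the square of the last term is at most
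\[
4K^2\;\ev^\mu_t\Big[\big(\sqrt{Z'}-\sqrt{\tilde Z}\big)^2\Big]\;\ev^\mu_t\Big[\theta^2\big(\sqrt{Z'}+\sqrt{\tilde Z}\big)^2\Big]\le16K^2\;\ev^\mu_t\Big[\big(\sqrt{Z'}-\sqrt{\tilde Z}\big)^2\Big].
\]
Let $H(t)$ be the relative entropy of $\gamma'$ with respect to $\tilde\gamma$ on $\F_t$. It dominates the squared Hellinger distance $\ev^\mu(Z'(t)^{1/2}-\tilde Z(t)^{1/2})^2$. Therefore
\[
H(t)=\frac12\,\ev_{\gamma'}\int_0^t(w-m-\tilde v)^2\dd s\le3\,\|w-\tilde v\|^2_{\gamma'}+32K^2\int_0^tH(s)\dd s .
\]
Gronwall's lemma gives $H(T)\le C\delta$.

\smallskip

\textit{Step 3.} By Pinsker's inequality, $\gamma'\to\tilde\gamma$ in total variation as $\delta\downarrow0$, uniformly over $\gamma'\in\mathcal S(w)$. This gives the first part of \eqref{goal} for small $\delta$. For the second part, note that $\tilde v^2\le\zeta^2+\theta(v^M)^2$ by convexity, and that $\|\zeta\|_{\gamma'}=\|\zeta\|_\gamma$. Hence, as $\delta\downarrow0$,
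\begin{align*}
2J(\gamma')-\|h\|^2=\|w-m\|^2_{\gamma'}\le\|w\|^2_{\gamma'}&\le\epsilon+\ev_{\tilde\gamma}\int_0^T\theta\,(v^M)^2\dd t+o(1)\\
&=\epsilon+\ev_\gamma\int_0^TD\,(v^M)^2\dd t+o(1)\le\epsilon+\|v\|_\gamma^2+o(1).
\end{align*}
Since $2J(\gamma)=\|h\|^2+\|v\|^2_\gamma$, this proves \eqref{goal}.
\end{proof}

\section{A Case Study}

Let $X_i(t)$ be the monetary reserve of bank $i$. In the interbank model of \cite[Section 3]{IS}, with no growth and a constant lending rate $a>0$, the reserve of a typical bank follows the squared radial Ornstein-Uhlenbeck equation
\begin{equation}\label{CIR}
\mathrm{d}X(t)=a\,(\bar m-X(t))\dd t+2\sqrt{X(t)}\dd W(t),
\end{equation}
where $\bar m>0$ is the mean reserve. The dimension of this process is $d=a\bar m$, and it reaches zero exactly when $d<2$. Its stationary law $\lambda$ is the Gamma distribution with shape $d/2$ and scale $2/a$.

\subsection{A rank-based interbank model}

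In the manner of the first-order models of \cite{Fe}, we give each bank the coefficients that belong to its rank in equilibrium. With $q$ the quantile function of $\lambda$, set
\[
b(r)=a\,(\bar m-q(r)),\qquad\sigma(r)=2\sqrt{q(r)} .
\]
Let $b^n$ and $\sigma^n$ be the cell averages of these functions, and let $\rho^n(0)\to\lambda$ in $\tilde M_1(\rr)$. Thus the richer banks lend to the poorer ones, and the flows sum to zero.

The function $\sigma(r)$ is of order $r^{1/d}$ near $0$ and of order $|\log(1-r)|^{1/2}$ near $1$. It is degenerate and unbounded, and it satisfies Assumptions \ref{A1} and \ref{A2} for every $d>0$. For the stationary solution of \eqref{CIR} we have $q(U(t))=X(t)$, so its law is admissible with control $0$. By Corollary \ref{C4}, this law is the limit $\gamma^*$ of the system.

\subsection{Distress that the marginals do not show}

Fix a level $\ell>0$ and let $E=\{\min_{[0,T]}X\le\ell\}$. Then $\rho^n(E)$ is the fraction of banks that have been in distress by time $T$. Its typical value is $p^*=\gamma^*(E)$. We ask how likely it is that this fraction is too large while the distribution of reserves looks normal at all times. Define
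\[
\Phi(p)=\inf\big\{\Ent(\gamma\,|\,\gamma^*):\ \gamma(E)\ge p,\ \ \gamma(t)=\lambda\text{ for all }t\big\}.
\]

\begin{prop}
For all $p\in(p^*,1)$, with at most one exception,
\[
\lim_{\epsilon\downarrow0}\,\limsup_{n\to\infty}\frac1n\log\pp^n\Big(\rho^n(E)\ge p,\ \ \sup_{t\le T}d_1(\rho^n(t),\lambda)<\epsilon\Big)=-\Phi(p),
\]
and the same holds with $\liminf$. Moreover, $\Phi(p)>0$ for $p>p^*$, and $\Phi$ is finite on an interval to the right of $p^*$.
\end{prop}

\begin{proof}
By Corollary \ref{C3}, $J=\Ent(\,\cdot\,|\,\gamma^*)$ on laws whose marginals all equal $\lambda$. The set $E$ is closed and $J$ is good. So Theorem \ref{T1} gives the upper bound $-\Phi(p)$, and $\Phi(p)>0$ for $p>p^*$. The open set $\{\min X<\ell\}$ differs from $E$ by a $\gamma^*$-null set, so Theorem \ref{T1} gives the lower bound $-\Phi(p+)$. The function $\Phi$ is convex and nondecreasing. It is therefore right-continuous, except possibly at the point beyond which it is infinite.

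For finiteness, let $w$ be regular and take $\gamma_\epsilon\in\mathcal S(\epsilon w)$ in Proposition \ref{feedback}, with $h=0$. By Proposition \ref{tagged}, $\gamma_\epsilon$ has finite entropy, and its density is
\[
1+\epsilon\int_0^T\big(w-\ev_{\gamma^*}[w\,|\,X(t)]\big)\dd W+o(\epsilon)\qquad\text{in }L^2(\gamma^*).
\]
Write $\one_E=\gamma^*(E\,|\,\F_0)+\int_0^Tg\dd W$. Then
\[
\gamma_\epsilon(E)=p^*+\epsilon\,\ev_{\gamma^*}\int_0^T\big(g-\ev_{\gamma^*}[g\,|\,X(t)]\big)\,w\dd t+o(\epsilon).
\]
The integrand $g$ vanishes on $\{X(0)\le\ell\}$, an event of positive conditional probability given $X(t)$. If $g$ were a function of $(t,X(t))$, it would thus vanish identically. This is impossible, because $E$ is not determined by $X(0)$. Hence some regular $w$ makes the coefficient of $\epsilon$ positive, and then $\gamma_\epsilon(E)>p^*$ for small $\epsilon$.
\end{proof}

Such an event has probability of exponential order $n$, like a macroscopic fall in the reserves. Its path of marginals is the typical one, so neither its cost nor its occurrence can be read from the distribution of reserves.

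\begin{thebibliography}{HHMT}

\bibitem[BP]{BP}
R.~F. Bass and \'E. Pardoux.
Uniqueness for diffusions with piecewise constant coefficients.
{\em Probab. Theory Related Fields}, 76:557--572, 1987.

\bibitem[BNP]{BNP}
M. Bergerhausen, P. Nikolaev and D.~J. Pr\"omel.
Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients.
arXiv:2610.15017, 2026.

\bibitem[BDF]{BDF}
A. Budhiraja, P. Dupuis and M. Fischer.
Large deviation properties of weakly interacting processes via weak convergence methods.
{\em Ann. Probab.}, 40:74--102, 2012.

\bibitem[DG]{DG}
D.~A. Dawson and J. G\"artner.
Large deviations from the McKean-Vlasov limit for weakly interacting diffusions.
{\em Stochastics}, 20:247--308, 1987.

\bibitem[DSVZ]{DSVZ}
A. Dembo, M. Shkolnikov, S.~R.~S. Varadhan and O. Zeitouni.
Large deviations for diffusions interacting through their ranks.
{\em Comm. Pure Appl. Math.}, 69:1259--1313, 2016.

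\bibitem[DZ]{DZ}
A. Dembo and O. Zeitouni.
{\em Large deviations techniques and applications}.
Springer, second edition, 1998.

\bibitem[Fe]{Fe}
E.~R. Fernholz.
{\em Stochastic portfolio theory}.
Springer, 2002.

\bibitem[Fi]{Fi}
M. Fischer.
On the form of the large deviation rate function for the empirical measures of weakly interacting systems.
{\em Bernoulli}, 20:1765--1801, 2014.

\bibitem[HHMT]{HHMT}
J. Hoeksema, T. Holding, M. Maurelli and O. Tse.
Large deviations for singularly interacting diffusions.
arXiv:2002.01295, 2020.

\bibitem[IS]{IS}
T. Ichiba and M. Shkolnikov.
Large deviations for interacting Bessel-like processes and applications to systemic risk.
arXiv:1303.3061, 2013.

\bibitem[Jo]{Jo}
B. Jourdain.
Probabilistic approximation for a porous medium equation.
{\em Stochastic Process. Appl.}, 89:81--99, 2000.

\bibitem[JR]{JR}
B. Jourdain and J. Reygner.
Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation.
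{\em Stoch. Partial Differ. Equ. Anal. Comput.}, 1:455--506, 2013.

\bibitem[KS]{KS}
I. Karatzas and S.~E. Shreve.
{\em Brownian motion and stochastic calculus}.
Springer, second edition, 1991.

\bibitem[KM]{KM}
S. Karlin and J. McGregor.
Coincidence probabilities.
{\em Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem[La]{La}
D. Lacker.
On a strong form of propagation of chaos for McKean-Vlasov equations.
{\em Electron. Commun. Probab.}, 23, no.~45, 2018.

\bibitem[Le]{Le}
C. L\'eonard.
Girsanov theory under a finite entropy condition.
In {\em S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, pages 429--465. Springer, 2012.

\bibitem[QRV]{QRV}
J. Quastel, F. Rezakhanlou and S.~R.~S. Varadhan.
Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$.
{\em Probab. Theory Related Fields}, 113:1--84, 1999.

\bibitem[Se]{Se}
I. Seo.
Large-deviation principle for interacting Brownian motions.
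{\em Comm. Pure Appl. Math.}, 70:203--288, 2017.

\bibitem[Sh]{Sh}
M. Shkolnikov.
Large systems of diffusions interacting through their ranks.
{\em Stochastic Process. Appl.}, 122:1730--1747, 2012.

\bibitem[SV]{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
{\em Multidimensional diffusion processes}.
Springer, 2006.

\bibitem[Sz]{Sz}
A.-S. Sznitman.
Topics in propagation of chaos.
In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem[Tr]{Tr}
D. Trevisan.
Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients.
{\em Electron. J. Probab.}, 21, no.~22, 2016.

\end{thebibliography}

\end{document}
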